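# Complete Multiparty Session Type Projection with Unrestricted Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Stutz, Wies and Zufferey gave a sound and complete projection for asynchronous global types in which a single sender resolves each choice. Implementability of these types was later shown to be co-NP-complete. We extend both results beyond sender-driven choice. We give one condition that characterizes, for arbitrary global types, the existence of a *hereditary* implementation: one that implements the remaining type after every sequence of exchanges. The condition is decidable in co-NP, and in polynomial time for a fixed number of roles. For types with *confluent* choice, which include sender-driven types, message races and parallel compositions, it characterizes ordinary implementability. We also show that ordinary implementability is PSPACE-complete for unambiguous types that can always terminate. It is undecidable for four roles and a single choice that is not sender-driven.

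## 1 Introduction

A multiparty session type [13] describes a protocol by a global type. Projection derives a state machine for each role, and the global type is *implementable* if some family of machines, communicating over FIFO channels, generates exactly its behaviors without deadlock.

Li, Stutz, Wies and Zufferey [16] gave a projection that succeeds precisely on the implementable types, and deduced that implementability is in PSPACE. They later proved it co-NP-complete [17], and Li and Wies extended this to other networks [19]. All these results assume *sender-driven choice*: the branches of a choice begin with distinct sends of one role. This excludes even a server that answers two clients according to whose request it receives first.

The assumption cannot simply be dropped, since implementability then becomes undecidable [20, 23]. Some decidable cases are known. Di Giusto, Lozes and Urso decide a variant over finite executions in EXPSPACE when a complement of the type is supplied [10, 11]. Li and Stutz give an EXPTIME procedure for unambiguous protocols under synchronous communication [15].

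**Contributions.** We prove the following theorem, whose terms are defined in §3.

**Theorem 1.1.** *Consider global types with unrestricted choice, of size $n$ and with $k$ roles.*

1. *There is a projection that is sound and complete for hereditary implementability on all such types. Hereditary implementability is co-NP-complete and decidable in time $5^k n^{O(1)}$.*
2. *For types with confluent choice, the same statements hold for ordinary implementability.*
3. *For unambiguous, 0-reachable types, implementability is PSPACE-complete.*
4. *For types in which any two exchanges share a role, implementability is PSPACE-complete. Over two disjoint channels it is undecidable, even for deterministic types in which every choice but one is directed.*

Part 2 strictly extends the main theorem of [16] and its co-NP refinement [17]. It keeps the same notion of implementability and the same complexity, and it covers non-terminating protocols. Part 4 shows that one non-confluent choice is enough to destroy part 2, and that ambiguity two is enough to destroy part 3.

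## 2 Motivation and Overview

**Choices that no sender makes.** We begin with a race.

*Example 2.1.* Clients $p$ and $q$ compete for a resource held by $r$:

$$
G_{\mathrm{race}} = +\begin{cases}
p\to r{:}\mathsf{req}.\; q\to r{:}\mathsf{req}.\; r\to p{:}\mathsf{win}.\; r\to q{:}\mathsf{lose}.\;0\\
q\to r{:}\mathsf{req}.\; p\to r{:}\mathsf{req}.\; r\to p{:}\mathsf{lose}.\; r\to q{:}\mathsf{win}.\;0
\end{cases}
$$

To implement this type, each client sends its request and waits, while $r$ accepts the requests in either order.

No sender-driven type has the same language. When two terminating paths of such a type diverge, the two views of the choosing role first differ at a send. In $G_{\mathrm{race}}$, the two views of every role first differ at a receive. ◀

The Receive Validity condition of [16] rejects this protocol, because it forbids a state in which messages from two senders can both be received. A different condition is needed.

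**Implementing the continuation.** Unrestricted choice also allows a second phenomenon.

*Example 2.2.* Let $a=p\to q{:}m$ and $b=p'\to q'{:}m$ involve four different roles. The type

$$a.\,b.\,p\to q{:}1.\,0\;+\;b.\,a.\,p\to q{:}2.\,0$$

is implementable, by letting $p$ choose freely between $1$ and $2$. However, after $a$ and then $b$, the remaining type prescribes $1$, while the implementation may send $2$. ◀

Hereditary implementability excludes this mismatch. The mismatch cannot arise with sender-driven choice, so the two notions agree in the setting of [16].

**Our approach.** We compare an execution with the protocol using only the first event of each role. We ask that the protocol can reach an exchange matching these first events by moving only roles that have no event at all. That exchange can then be cancelled from the execution, which gives an induction on length. A shortest failure differs from a legal behavior by a single event, and this leads to the co-NP bound.

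**Overview.** After the definitions in §3, we treat synthesis in §4 and state our condition in §5. We prove soundness in §6, completeness in §7 and the complexity bounds in §8. Parts 3 and 4 of Theorem 1.1 are proved in §9. Limitations and earlier work are discussed in §10 and §11.

## 3 Preliminaries

*Events and views.* Let $\mathcal P$ be a finite set of roles. An *exchange* $a=p\to q{:}m$, with $p\ne q$, uses the channel $(p,q)$. It consists of a send event $!a$ of $p$ and a receive event $?a$ of $q$. Two exchanges are *disjoint* if they have no role in common. The homomorphism $\mathsf{split}$ maps $a$ to $!a\,?a$.

The *view* $w|_r$ of an event word $w$ is its subsequence of events of $r$. For a word $u$ of exchanges, put $u|_r=\mathsf{split}(u)|_r$. For finite words of either kind, we write

- $x\sqsubseteq x'$ if $x|_r$ is a prefix of $x'|_r$ for every $r$, and
- $x\equiv x'$ if $x|_r=x'|_r$ for every $r$.

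An event word is *compliant* if, in each of its prefixes and on each channel, the received messages form a prefix of the sent messages. A finite compliant word is *balanced* if every sent message is received. The word $\mathsf{split}(u)\,w$ is compliant, or balanced, exactly when $w$ is.

*Global types.* We use closed, guarded terms of the grammar

$$G ::= 0 \;\mid\; \textstyle\sum_{i\in J} a_i.G_i \;\mid\; \mu t.G \;\mid\; t,$$

where $J$ is finite and non-empty and the $a_i$ are arbitrary exchanges. A choice is *sender-driven* if the $a_i$ are distinct and have the same sender. It is *directed* if they also have the same receiver.

A *protocol* is a finite graph whose transitions are labelled by exchanges and whose states are reachable from an initial state $s_0$. A global type yields a protocol whose states are its choice subterms and $0$. Our upper bounds hold for all protocols, and our lower bounds hold for global types.

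The size $n$ counts states and transitions. We assume that each of the $k$ roles occurs in the protocol. We write $G_s$ for $G$ started in state $s$. The set $\mathrm{Path}(G)$ consists of the labels of finite paths from $s_0$. Such a path is *terminating* if it ends in a sink, and $\mathrm{Term}(G)$ is the set of labels of terminating paths. A protocol is

- *0-reachable* if every state can reach a sink;
- *unambiguous* if distinct terminating paths never have $\equiv$-equivalent labels.

**Definition 3.1 (Confluent choice).** States $s,s'$ are *equivalent* if $\mathrm{Path}(G_s)=\mathrm{Path}(G_{s'})$. A protocol has *confluent choice* if it is deterministic and, whenever disjoint exchanges $a,b$ leave a state, both $ab$ and $ba$ label paths from that state and these paths end in equivalent states.

Confluence can be tested in polynomial time. It holds for every deterministic protocol in which any two branches of a choice begin with exchanges sharing a role. This covers sender-driven choice, choices made by a receiver, and all deterministic protocols with at most three roles. Confluence is also preserved by the interleaving product of protocols that have no exchange in common.

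*Semantics.* Define

$$
\begin{aligned}
\mathrm{Pre}(G)&=\{w \text{ finite and compliant} \mid w\sqsubseteq z \text{ for some } z\in\mathrm{Path}(G)\},\\
\mathrm{Fin}(G)&=\{w \text{ finite and compliant} \mid w\equiv z \text{ for some } z\in\mathrm{Term}(G)\}.
\end{aligned}
$$

The language $\mathcal L(G)$ consists of $\mathrm{Fin}(G)$ and the infinite words whose finite prefixes all lie in $\mathrm{Pre}(G)$. On finite compliant words, $\equiv$ is the indistinguishability relation used in [16], as shown in [21].

*Remark 3.2.* The definition printed in [16] requires one infinite path to account for all prefixes of an infinite word. We use the correction due to Li and Wies [18], in which the path may depend on the prefix. The soundness theorem of [16] itself needs this correction. The type $\mu t.(p\to q{:}1.\,t+p\to q{:}2.\,p'\to q'{:}m.\,0)$ passes its checks, but $p'$ can send $m$ while $p$ loops forever.

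**Lemma 3.3.** *Let $u,z$ be words of exchanges. Call a subsequence of $\mathsf{split}(z)$ a* cut *of $z$ if it keeps an initial segment of the events of each role, and keeps the send of every exchange whose receive it keeps.*

1. *If $u\sqsubseteq z$, then swaps of adjacent disjoint exchanges turn $z$ into a word $uz'$. If $a\sqsubseteq z$, then $z=vaz'$ where every exchange of $v$ is disjoint from $a$.*
2. *Every cut $w$ of $z$ is compliant and satisfies $w\sqsubseteq z$. Every compliant $w\sqsubseteq z$ is $\equiv$-equivalent to a cut. If $w$ is balanced, this cut has the form $\mathsf{split}(v)$.*
3. *$\mathrm{Pre}(G)$ is the set of finite prefixes of words in $\mathcal L(G)$.*

The proof is in Appendix A.

*Communicating state machines.* A CSM $\mathcal A$ [7] consists of a finite automaton over the events of each role, with one unbounded FIFO queue per channel. A configuration is final if all local states are final and all queues are empty. The CSM is *deadlock-free* if every reachable non-final configuration has a successor.

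Let $\mathrm{Tr}(\mathcal A)$ be the set of finite traces of $\mathcal A$, and $\mathrm{Fin}(\mathcal A)$ the set of traces of runs ending in a final configuration. The language $\mathcal L(\mathcal A)$ consists of $\mathrm{Fin}(\mathcal A)$ and the traces of infinite runs. We use two immediate facts:

- A finite word is in $\mathrm{Tr}(\mathcal A)$ iff it is compliant and each local automaton can read its view.
- It is in $\mathrm{Fin}(\mathcal A)$ iff it is balanced and each local automaton accepts its view.

**Definition 3.4 (Implementability).** A CSM $\mathcal A$ *implements* $G$ if it is deadlock-free and $\mathcal L(\mathcal A)=\mathcal L(G)$. It implements $G$ *hereditarily* if, for every path $s_0\xrightarrow{u}s$, the CSM restarted from any configuration reached on $\mathsf{split}(u)$ implements $G_s$.

All queues are empty in such a configuration. The case $u=\varepsilon$ shows that a hereditary implementation is an implementation.

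## 4 Synthesizing Implementations

Our candidate implementation is the subset construction of [16]. For a role $r$, let $V_r=\{u|_r \mid u\in\mathrm{Path}(G)\}$. This set is prefix-closed. For $x\in V_r$, let $S_r(x)$ be the set of states reached by paths from $s_0$ with $r$-view $x$.

**Definition 4.1 (Subset construction).** The automaton $\mathcal C_r$ has the states $S_r(x)$ for $x\in V_r$, the initial state $S_r(\varepsilon)$, and a transition $S_r(x)\xrightarrow{y}S_r(xy)$ whenever $xy\in V_r$. A state is final if it contains a sink. The resulting CSM is denoted $\mathcal C$.

The automaton $\mathcal C_r$ is deterministic and accepts the $r$-views of $\mathrm{Term}(G)$. Moreover,

$$w\in\mathrm{Tr}(\mathcal C)\iff w \text{ is compliant and } w|_r\in V_r \text{ for all } r. \tag{1}$$

In particular, $\mathrm{Pre}(G)\subseteq\mathrm{Tr}(\mathcal C)$ and $\mathrm{Fin}(G)\subseteq\mathrm{Fin}(\mathcal C)$. The next lemma is the standard observation that this candidate is canonical [2, 16].

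**Lemma 4.2.** *If $\mathcal A$ implements $G$, then $\mathrm{Tr}(\mathcal A)=\mathrm{Pre}(G)$ and $\mathrm{Fin}(\mathcal A)=\mathrm{Fin}(G)$. The converse holds for deterministic $\mathcal A$. If $G$ is implementable, then $\mathcal C$ implements it.*

*Proof.* In a deadlock-free CSM, each finite run extends to a final configuration or to an infinite run. The first claim follows from Lemma 3.3(3).

Suppose that $\mathcal A$ is deterministic and satisfies both equalities. An infinite word labels a run iff all its finite prefixes do, so $\mathcal L(\mathcal A)=\mathcal L(G)$. By Lemma 3.3(3), each finite trace is in $\mathrm{Fin}(\mathcal A)$ or has a proper extension. The unique configuration it reaches is therefore not a deadlock.

Finally, let $\mathcal A$ implement $G$. Its automaton for $r$ reads every word in $V_r$ and accepts every $r$-view of $\mathrm{Term}(G)$. Thus $\mathrm{Tr}(\mathcal C)\subseteq\mathrm{Tr}(\mathcal A)$ and $\mathrm{Fin}(\mathcal C)\subseteq\mathrm{Fin}(\mathcal A)$, and $\mathcal C$ satisfies both equalities. ∎

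Call $G$ *residual* if, for every path $s_0\xrightarrow{u}s$ and every finite or infinite word $w$,

$$\mathsf{split}(u)\,w\in\mathcal L(G)\iff w\in\mathcal L(G_s).$$

**Lemma 4.3.** *A protocol is hereditarily implementable iff it is implementable and residual. In that case $\mathcal C$ implements it hereditarily.*

*Proof.* Let $\mathcal A$ implement $G$, and let $s_0\xrightarrow{u}s$. At least one configuration is reached on $\mathsf{split}(u)$. The union of the languages of all such configurations is $\{w\mid \mathsf{split}(u)w\in\mathcal L(G)\}$.

If $\mathcal A$ is hereditary, this union is $\mathcal L(G_s)$, so $G$ is residual. Conversely, let $G$ be implementable and residual, and take $\mathcal A=\mathcal C$. There is only one such configuration. Its language is $\mathcal L(G_s)$, and no deadlock is reachable from it. ∎

**Proposition 4.4.** *A protocol with confluent choice is residual. Hence it is implementable iff it is hereditarily implementable.*

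*Proof.* We first prove a commutation claim. Suppose that $a$ leaves $s$, that $va$ labels a path from $s$, and that all exchanges of $v$ are disjoint from $a$. Then $av$ labels a path from $s$ that ends in an equivalent state.

We use induction on $|v|$, the empty case being trivial. Let $v=bv'$. By confluence, $a$ leaves the $b$-successor of $s$. The induction hypothesis at that successor shows that $bv'a$ and $bav'$ lead to equivalent states. Since $ba$ and $ab$ lead to equivalent states, so do $bav'$ and $abv'$. This proves the claim.

In a deterministic protocol, the terminating labels are the path labels with no proper extension. Equivalent states therefore have the same terminating labels.

Now let $s\xrightarrow{a}s'$, and let $w$ be compliant with $\mathsf{split}(a)w\sqsubseteq z\in\mathrm{Path}(G_s)$. Write $z=vaz'$ as in Lemma 3.3(1). Then $w\sqsubseteq vz'$, and the claim gives $vz'\in\mathrm{Path}(G_{s'})$. If $z$ is terminating and $\mathsf{split}(a)w\equiv z$, then $vz'$ is terminating and $w\equiv vz'$.

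Consequently $\mathsf{split}(a)w\in\mathrm{Pre}(G_s)$ implies $w\in\mathrm{Pre}(G_{s'})$, and likewise for $\mathrm{Fin}$. The converses are immediate. So $\mathsf{split}(a)w\in\mathcal L(G_s)$ iff $w\in\mathcal L(G_{s'})$, and induction along a path finishes the proof. ∎

## 5 Checking Implementability

A role $r$ is *idle* in $w$ if $w|_r=\varepsilon$. Otherwise the first event of $w|_r$ is its *head*. Let $\mathrm{idle}(w)$ be the set of idle roles. For a state $s$ and a set $I$ of roles, define

$$\mathrm{Next}(s,I)=\{a \mid va\in\mathrm{Path}(G_s) \text{ for some } v \text{ that involves only roles in } I\}.$$

**Definition 5.1 (Serving a word).** An exchange $a=p\to q{:}m$ is *ready* in $w$ if $p$ has head $!a$, and $q$ either is idle or has head $?a$. A state $s$ *serves* $w$ if some exchange in $\mathrm{Next}(s,\mathrm{idle}(w))$ is ready in $w$.

Whether $s$ serves $w$ depends only on the idle roles and the heads of $w$.

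Next, we collect the events that role $r$ may attempt when the protocol is in state $s$:

$$E_r(s)=\{y \mid (u|_r)\,y\in V_r \text{ for some path } s_0\xrightarrow{u}s\}.$$

These are the labels leaving those states of $\mathcal C_r$ that contain $s$.

**Definition 5.2 (Head Validity).** A protocol satisfies *Head Validity* if the following holds for all states $s$, roles $r$, events $y\in E_r(s)$ and words $w\in\mathrm{Pre}(G_s)$:

$$r \text{ is idle in } w \text{ and } wy \text{ is compliant}\quad\Longrightarrow\quad s \text{ serves } wy.$$

**Definition 5.3 (Projection).** The projection of $G$ is $\mathcal C$ if $G$ satisfies Head Validity. Otherwise it is undefined.

*Example 5.4.* In the initial state of $G_{\mathrm{race}}$, let $w$ consist of both request sends, and let $y$ receive either request. The corresponding exchange is ready in $wy$ and begins a branch, so $wy$ is served.

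Now consider $a.0+b.0$ with $a=p\to q{:}m$ and $b=q\to p{:}m$. The initial state serves $!a$ and serves $!b$. But no exchange is ready in $!a\,!b$, so Head Validity fails. Unlike in the sender-driven case, sends cannot be checked one at a time. ◀

## 6 Soundness

**Theorem 6.1 (Soundness).** *If $G$ satisfies Head Validity, then $\mathcal C$ implements $G$ hereditarily.*

The main step is to establish the following property:

$$s_0\xrightarrow{u}s \ \text{ and }\ \mathsf{split}(u)\,w\in\mathrm{Tr}(\mathcal C)\quad\Longrightarrow\quad w\in\mathrm{Pre}(G_s). \tag{2}$$

We first observe that legal behaviors are always served.

**Lemma 6.2.** *In any protocol, a state $s$ serves every non-empty $w\in\mathrm{Pre}(G_s)$.*

*Proof.* Let $w\sqsubseteq z\in\mathrm{Path}(G_s)$. Let $a=p\to q{:}m$ be the first exchange of $z$ that involves a role not idle in $w$. Then $a\in\mathrm{Next}(s,\mathrm{idle}(w))$. If $p$ is not idle, its head is $!a$. If $q$ is not idle, its head is $?a$. Compliance excludes the case where $p$ is idle and $q$ is not. So $a$ is ready. ∎

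**Lemma 6.3.** *Head Validity implies (2).*

*Proof.* We use induction on $|w|$, for all paths simultaneously. The empty word is trivial. Let $w=w'y$, where $y$ is an event of $r$. The induction hypothesis gives $w'\in\mathrm{Pre}(G_s)$.

*The state $s$ serves $w$.* If $r$ is not idle in $w'$, then $w$ and $w'$ have the same idle roles and heads, and Lemma 6.2 applies to $w'$. If $r$ is idle in $w'$, then (1) gives $(u|_r)y\in V_r$. Hence $y\in E_r(s)$, and Head Validity applies.

*Cancelling an exchange.* We thus have a path $s\xrightarrow{va}s'$ such that $v$ involves only roles idle in $w$, and $a=p\to q{:}m$ is ready in $w$. Obtain $w''$ from $w$ by deleting the head of $p$ and, if $q$ is not idle, the head of $q$.

The word $w''$ is compliant. Indeed, we have deleted either the first send and the first receive on $(p,q)$, or the first send on a channel with no receives.

We check that $\mathsf{split}(uva)\,w''$ satisfies (1). For a role $t$ idle in $w$, its view is $(uva)|_t$, which lies in $V_t$ because $uva$ labels a path. For every other role $t$,

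$$v|_t=\varepsilon \qquad\text{and}\qquad w|_t=(a|_t)(w''|_t). \tag{3}$$

Its view therefore equals that of $\mathsf{split}(u)w$, and again lies in $V_t$.

Since $|w''|<|w|$, the induction hypothesis for the path $uva$ gives $w''\sqsubseteq z$ for some $z\in\mathrm{Path}(G_{s'})$. By (3), $w\sqsubseteq vaz$, and $vaz\in\mathrm{Path}(G_s)$. ∎

*Proof of Theorem 6.1.* No send $y$ leaves a final state of $\mathcal C_r$. Otherwise $y\in E_r(t)$ for some sink $t$. Head Validity with $w=\varepsilon$ would require $t$ to serve $y$, but a sink serves no word.

Fix a path $s_0\xrightarrow{u}s$, and let $\mathcal C^u$ be $\mathcal C$ restarted after $\mathsf{split}(u)$. By construction, $\mathrm{Pre}(G_s)\subseteq\mathrm{Tr}(\mathcal C^u)$ and $\mathrm{Fin}(G_s)\subseteq\mathrm{Fin}(\mathcal C^u)$. Lemma 6.3 makes the first inclusion an equality.

Let $w\in\mathrm{Fin}(\mathcal C^u)$. Then $w$ is balanced, and $w\sqsubseteq z$ for some path $s\xrightarrow{z}s'$. Lemma 3.3 gives words $v,v'$ of exchanges with $w\equiv v$ and $z\equiv vv'$.

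If $v'$ began with an exchange $a$, its sender could perform $!a$ from the final state it reaches after $w$. Hence $v'=\varepsilon$ and $w\equiv z$. For the same reason no transition leaves $s'$. Thus $w\in\mathrm{Fin}(G_s)$, and Lemma 4.2 shows that $\mathcal C^u$ implements $G_s$. ∎

## 7 Completeness

**Theorem 7.1 (Completeness).** *The projection of $G$ is defined if $G$ is hereditarily implementable. In particular, it is defined if $G$ is implementable and has confluent choice.*

We need only the converse of Lemma 6.3.

**Lemma 7.2.** *Property (2) implies Head Validity.*

*Proof.* Let $y\in E_r(s)$ and $w\in\mathrm{Pre}(G_s)$, with $r$ idle in $w$ and $wy$ compliant. Choose a path $s_0\xrightarrow{u}s$ with $(u|_r)y\in V_r$.

The word $\mathsf{split}(u)wy$ is compliant, and its $r$-view is $(u|_r)y$. Its other views are those of $\mathsf{split}(u)w$, which is in $\mathrm{Pre}(G)$. By (1), it is a trace of $\mathcal C$. Property (2) gives $wy\in\mathrm{Pre}(G_s)$, so $s$ serves $wy$ by Lemma 6.2. ∎

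*Proof of Theorem 7.1.* By Lemma 4.3, $\mathcal C$ is a hereditary implementation. Lemma 4.2 then gives (2), and Lemma 7.2 gives Head Validity. The second statement follows from Proposition 4.4. ∎

## 8 Complexity

Head Validity can be checked without building $\mathcal C$. The following theorem completes parts 1 and 2 of Theorem 1.1.

**Theorem 8.1.** *Deciding Head Validity is co-NP-complete, and can be done in time $5^k n^{O(1)}$.*

*Proof.* Implementability is co-NP-hard for sender-driven global types [17]. These have confluent choice, so hardness follows from Theorems 6.1 and 7.1.

*Auxiliary sets.* The set $\mathrm{Next}(s,I)$ is computed by graph reachability. To compute $E_r$, we explore pairs of states from $(s_0,s_0)$, as in [17]. The two components move together on equal exchanges that involve $r$, and separately on exchanges that do not. Then $y\in E_r(s)$ iff some reachable pair $(s,t)$ has an exchange $a$ leaving $t$ with $a|_r=y$.

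*Violations.* Fix $s$, $r$, $y\in E_r(s)$ and $I\subseteq\mathcal P\setminus\{r\}$, and put $N=\mathrm{Next}(s,I)$. By Lemma 3.3(2), it suffices to search for a cut $w$ of a path label from $s$ such that

- $\mathrm{idle}(w)=I\cup\{r\}$,
- $wy$ is compliant, and
- no exchange of $N$ is ready in $wy$.

If $y$ is a send, compliance is automatic. If $y={?b}$, compliance says that the first exchange of the path on the channel of $b$ is $b$ itself, and that its send is kept.

Given the first two requirements, an exchange $a=p\to q{:}m$ is ready in $wy$ in exactly the following cases.

- (a) $p=r$, $y={!a}$ and $q\in I$. Here $q$ cannot have head $?a$, since $r$ sends nothing in $w$.
- (b) $q=r$, $y={?a}$, and the first kept event of $p$ is $!a$.
- (c) $p,q\ne r$, the first kept event of $p$ is $!a$, and no event of $q$ is kept before it.

In case (c), $q$ has head $?a$ if the matching receive is kept, and is idle otherwise. Conversely, a head $?a$ of $q$ is the first receive on its channel. It therefore comes after the head $!a$ of $p$.

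*The search graph.* Discard the tuple $(s,r,y,I)$ if (a) holds for some $a\in N$. Otherwise, search a graph with nodes $(t,M,B,f)$. Here $t$ is the current protocol state, $M$ is the set of roles with a kept event, and $B$ is the set of roles whose further events must be omitted. The bit $f$ records that $y$ can be appended. The initial node is $(s,\emptyset,I\cup\{r\},f)$, with $f=1$ iff $y$ is a send.

A step follows a transition labelled $a=p\to q{:}m$ and keeps both its events, only its send, or neither. A role whose event is kept must lie outside $B$, and is added to $M$. A role whose event is omitted is added to $B$. There are two further rules, evaluated on the node before the step.

1. If $f=0$ and $a$ uses the channel of $y$, the step requires that $y={?a}$ and that the send is kept. It sets $f=1$.
2. The step is forbidden if the send is kept, $p\notin M$, $a\in N$, and either $y={?a}$ or $q\notin M\cup\{r\}$.

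Rule 1 tracks compliance, and rule 2 excludes cases (b) and (c). So the desired cut exists iff a node with $f=1$ and $M=\mathcal P\setminus(I\cup\{r\})$ is reachable.

*Bounds.* Along a path, $M$, $B$ and $f$ only grow. A shortest successful path therefore has at most $(2k+2)n$ nodes. Together with $(s,r,y,I)$, it is a certificate that can be checked in polynomial time.

For fixed $s,r,y$, the total number of nodes over all $I$ is at most

$$2n\sum_{I}4^{\,k-1-|I|}=2n\cdot5^{k-1}.$$

This gives the time bound. ∎

## 9 Beyond Confluent Choice

We now consider ordinary implementability for protocols that need not be residual. We apply Head Validity to a second protocol, built from the candidate implementation.

Let $H$ be the reachable part of the synchronous product of the automata $\mathcal C_r$. On an exchange $a$, its sender performs $!a$ and its receiver performs $?a$. Then $H$ is a deterministic protocol, and

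$$K:=\mathrm{Path}(H)=\{u\mid u|_r\in V_r\text{ for all } r\}.$$

Let $K_{\mathrm f}$ consist of the words of $K$ that lead to a tuple of final states. Both $K$ and $K_{\mathrm f}$ are closed under $\equiv$ and use only exchanges of $G$.

Since $\mathrm{Path}(G)\subseteq K$, the protocols $G$ and $H$ have the same sets $V_r$. By (1), their subset constructions have the same finite traces.

**Theorem 9.1.** *A protocol $G$ is implementable iff the following hold.*

- (i) *$H$ satisfies Head Validity.*
- (ii) *Every $u\in K$ satisfies $u\sqsubseteq z$ for some $z\in\mathrm{Path}(G)$.*
- (iii) *Every $u\in K_{\mathrm f}$ satisfies $u\equiv z$ for some $z\in\mathrm{Term}(G)$.*

*Condition (i) is decidable in space polynomial in the size of $G$.*

*Proof.* Let $G$ be implementable. Lemma 4.2, applied to $\mathcal C$ and the words $\mathsf{split}(u)$, gives (ii) and (iii).

For (i), let $u\in K$ and $\mathsf{split}(u)w\in\mathrm{Tr}(\mathcal C)$. Then $\mathsf{split}(u)w\sqsubseteq z$ for some $z\in\mathrm{Path}(G)$. By Lemma 3.3(1), $z\equiv uz'$ for some $z'$. Hence $uz'\in K$ and $w\sqsubseteq z'$. Since $H$ is deterministic, this proves (2) for $H$, and Lemma 7.2 applies.

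Conversely, assume (i)–(iii), and let $w\in\mathrm{Tr}(\mathcal C)$. Lemma 6.3 for $H$ gives $w\sqsubseteq u$ for some $u\in K$. By (ii), $w\in\mathrm{Pre}(G)$. If $w\in\mathrm{Fin}(\mathcal C)$, then Lemma 3.3(2) gives a word $v\equiv w$ of exchanges. This word lies in $K_{\mathrm f}$, so (iii) gives $w\in\mathrm{Fin}(G)$. Lemma 4.2 shows that $\mathcal C$ implements $G$.

Finally, a state of $H$ takes $kn$ bits, and its successors are computable in polynomial time. Run the search of Theorem 8.1 on $H$ nondeterministically, storing only the tuple $(s,r,y,I)$ and the current node. Reachability of $s$, membership in $E_r(s)$ and membership in $\mathrm{Next}(s,I)$ are reachability questions on states or pairs of states of $H$. By Savitch's theorem, the whole test needs only polynomial space. ∎

**Unambiguous protocols.** For these, condition (iii) can be checked by counting, in the manner of Stearns and Hunt [22].

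**Theorem 9.2.** *Implementability of unambiguous, 0-reachable protocols is PSPACE-complete. It is PSPACE-hard for deterministic global types with four roles, and for nondeterministic ones with three roles.*

*Proof. Upper bound.* Assume (iii). Then (ii) holds iff every state of $H$ can reach a tuple of final states. Indeed, if $u\sqsubseteq z\in\mathrm{Path}(G)$, we may take $z$ terminating, and Lemma 3.3(1) gives $z\equiv uv$ with $uv\in K_{\mathrm f}$. Conversely, if $uv\in K_{\mathrm f}$, then (iii) gives $u\sqsubseteq z$ for a terminating label $z$. This reachability property is in PSPACE, so it remains to check (iii).

Let $d_j$ be the number of $\equiv$-classes of words of length $j$ in $K_{\mathrm f}$. Let $g_j$ be the number of terminating paths of $G$ of length $j$. By unambiguity, these paths inject into those classes. So (iii) holds iff $d_j=g_j$ for all $j$.

Order the exchanges of $G$. By Lemma 3.3(1), $\equiv$ is generated by swaps of adjacent disjoint exchanges. The theorem of Anisimov and Knuth [3] says that a word is lexicographically least in its class iff it has no factor $bva$ with $a<b$ and $a$ disjoint from every exchange of $bv$.

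A deterministic automaton can check this by storing the set $\Phi$ of forbidden next exchanges, initially empty. On reading $c\notin\Phi$, it replaces $\Phi$ by

$$\{a\mid a\text{ is disjoint from }c,\text{ and } (a<c\text{ or }a\in\Phi)\}.$$

Its product with $H$ has at most $2^{(k+1)n}$ states and accepts exactly $d_j$ words of length $j$.

Consequently $d_j-g_j=\lambda X^j\gamma$, where $X$ is the block-diagonal matrix that counts the transitions of this product and of $G$. The dimension $D$ of $X$ is singly exponential. Indexing the product by all tuples of subsets, we can compute each entry of $X$, $\lambda$ and $\gamma$ in polynomial time.

By the Cayley–Hamilton theorem, it suffices to test $j<D$. For these $j$, we have $0\le d_j-g_j\le n^j<2^{nD}$. A nonzero difference is therefore nonzero modulo one of the first $nD$ primes, and these primes have polynomially many bits.

Modulo such a prime, an entry of $X^j$ can be computed from $X^j=X^{\lfloor j/2\rfloor}X^{\lceil j/2\rceil}$, recomputing entries when they are needed. The recursion has polynomial depth and uses polynomial space at each level. Enumerating $j$ and the prime decides (iii) in PSPACE.

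*Lower bound.* We reduce from plan existence for propositional STRIPS, which is PSPACE-complete [8]. An instance has $\ell\ge1$ Boolean variables, an initial valuation, a set $O$ of operators and a goal. Preconditions, effects and the goal are conjunctions of literals. A *plan* is an executable sequence of operators that reaches the goal.

For each variable $i$, let $D_i$ be the three-state DFA over $O$ that tracks its value and enters a permanent error state when a precondition on it fails. It accepts in the non-error states compatible with the goal. Then $x$ is a plan iff every $D_i$ accepts $x$. We add to $O$ a letter that sends every $D_i$ to its error state.

Put $c=q\to r{:}\#$ and $d=p\to p'{:}\#$. We construct a type whose terminating paths are labelled

$$c^i\,d\,c^{\ell-i}\cdot(q\to r{:}x\bot)\cdot(r\to p{:}\bot)\cdot(p\to r{:}e_i)\cdot(r\to q{:}i),\qquad 0\le i\le\ell,$$

where $x\bot$ is sent letter by letter.

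- For $i=0$, the word $x\in O^*$ is arbitrary and $e_0=\mathsf{no}$.
- For $i\ge1$, the word $x$ ranges over the words rejected by $D_i$, and $e_i=\mathsf{yes}$.

The prefixes $c^idc^{\ell-i}$ form a deterministic tree, and each three-state DFA unfolds into a recursive term of size $O(|O|^3)$. So the type is deterministic and has polynomial size. The extra letter makes it 0-reachable. It is unambiguous because the view of $r$ determines $x$ and $i$.

Suppose that $x$ is a plan. Follow the path for $x$ and $i=0$ until $p$ has received $\bot$, and then let $p$ send $\mathsf{yes}$. By (1), this is a trace of $\mathcal C$. It is not in $\mathrm{Pre}(G)$, because no $D_i$ rejects $x$. So $G$ is not implementable.

Suppose that there is no plan, and let $w\in\mathrm{Tr}(\mathcal C)$. The messages sent by $q$ form a prefix of $\#^\ell x\bot$ for some $x$.

- If $p$ has not sent $\mathsf{yes}$, choose $i=0$.
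- Otherwise $r$ has received all of $x\bot$. Choose the index $i$ that $r$ has sent, or, if it has sent none, any $i$ such that $D_i$ rejects $x$.

In both cases $w\sqsubseteq z$, where $z$ is the terminating label for $x$ and $i$. If $w\in\mathrm{Fin}(\mathcal C)$, then every role has performed its last event, so $w\equiv z$. By Lemma 4.2, $G$ is implementable.

For three roles, replace the initial tree by a nondeterministic choice among $\ell+1$ branches labelled $c$. The same argument applies. ∎

**Communication topologies.** Finally, we determine the sets of channels over which implementability is decidable with no assumption on choices or messages.

**Theorem 9.3.** *Implementability is PSPACE-complete for protocols in which any two exchanges share a role. It is undecidable for global types over two disjoint channels. Undecidability holds for deterministic, 0-reachable types in which every choice except one binary choice is directed, and in which each $\equiv$-class contains the labels of at most two terminating paths.*

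*Proof.* Suppose that no two exchanges are disjoint. By Lemma 3.3(1), conditions (ii) and (iii) become $K\subseteq\mathrm{Path}(G)$ and $K_{\mathrm f}\subseteq\mathrm{Term}(G)$. A counterexample can be guessed letter by letter, storing a state of $H$ and a set of states of $G$. This gives membership in PSPACE. Hardness follows from the three-role case of Theorem 9.2.

For undecidability we use the modified Post correspondence problem [14]. Given non-erasing morphisms $g,h:A^*\to B^*$ and a letter $\alpha_0\in A$, it asks whether $g(\alpha_0x)=h(\alpha_0x)$ for some $x\in A^*$.

Write $\langle m\rangle$ for $p\to q{:}m$ and $[m]$ for $p'\to q'{:}m$. With $\alpha$ ranging over $A$ and $\beta,\beta'$ over $B$, define

$$
\begin{aligned}
R&=\mu t.\big(\textstyle\sum_\alpha\langle\alpha\rangle.t+\langle\bot\rangle.0\big),\\
R'&=\mu t.\big(\textstyle\sum_\beta[\beta].t+[\bot].0\big),\\
U&=\mu t.\big(\textstyle\sum_\alpha\langle\alpha\rangle.t+\langle\bot\rangle.R'\big),\\
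\mathrm{Cmp}(\varepsilon,Y)&=Y,\\
\mathrm{Cmp}(\beta v,Y)&=[\beta].\mathrm{Cmp}(v,Y)+\textstyle\sum_{\beta'\ne\beta}[\beta'].U+[\bot].R .
\end{aligned}
$$

For $f\in\{g,h\}$, let

$$N_f=\mathrm{Cmp}\Big(f(\alpha_0),\ \mu t.\big(\textstyle\sum_\alpha\langle\alpha\rangle.\mathrm{Cmp}(f(\alpha),t)+\langle\bot\rangle.\sum_\beta[\beta].R'\big)\Big).$$

A terminating path of $N_f$ transmits a word $x\bot$ on the first channel and a word $x'\bot$ on the second. It compares $x'$ with $f(\alpha_0x)$. It leaves the comparison through $U$ at a mismatch, through $R$ if $x'$ ends too early, and through $R'$ if $x'$ is too long. Hence $N_f$ has exactly one terminating path for each pair $(x,x')$ with $x'\ne f(\alpha_0x)$, and no others.

The type

$$G=\langle\#\rangle.[\#].N_g+[\#].\langle\#\rangle.N_h$$

has all the properties listed in the theorem. Every $x\in A^*$ occurs on some terminating path. So does every $x'\in B^*$, because $g(\alpha_0)\ne g(\alpha_0\alpha_0)$.

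Thus $\mathrm{Fin}(\mathcal C)$ consists of all balanced words that transmit a pair $(\#x\bot,\#x'\bot)$, and every finite trace of $\mathcal C$ extends to such a word. By Lemma 4.2, $G$ is implementable iff every pair $(x,x')$ occurs on a terminating path. A pair is missing exactly when $x'=g(\alpha_0x)=h(\alpha_0x)$. So $G$ is implementable iff the instance has no solution. ∎

## 10 Discussion

**Mixed local states.** Implementable sender-driven types never need a local state that offers both a send and a receive [16]. With confluent choice, the projection does produce such states. For $a=p\to q{:}m$ and $b=r\to p{:}m$, the type $a.b.0+b.a.0$ is implementable, and the initial state of $p$ must offer both $!a$ and $?b$.

**Limitations.** Outside the residual protocols, failure of Head Validity refutes only hereditary implementability, as Example 2.2 shows. By Theorem 9.3, no decidable condition can characterize ordinary implementability for all types.

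Theorem 9.2 takes unambiguity as a promise. It also needs 0-reachability, since its counting argument sees only terminating paths. We leave open whether some notion of unambiguity for infinite paths gives the same bound.

## 11 Related Work

The subset construction and the separation of synthesis from checking come from Li et al. [16]. Their soundness proof tracks the protocol runs consistent with all views, whereas ours cancels ready exchanges. The blocked sets in §8 descend from the available-message analysis of Majumdar et al. [21]. Checking pairs of simultaneously reachable states, and obtaining short certificates from monotonicity, follow [17]. The extensions to infinite-state protocols [17], other networks [19] and protocol state machines [23] all retain sender-driven choice.

Di Giusto, Lozes and Urso [10, 11] are closest in scope. They relate asynchronous to synchronous realizability, and Theorem 9.1 follows that plan with a different asynchronous condition. They also construct complements for *commutation-deterministic* types, in which any two branches of a choice share a role. These types have confluent choice. Their setting allows arbitrary accepting states and considers finite executions, while ours follows [16].

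Li and Stutz [15] studied unambiguous protocols under rendezvous communication and obtained an EXPTIME bound through multiplicity equivalence. Theorem 9.2 treats FIFO communication, uses only polynomial space, and has a matching lower bound.

Undecidability for unrestricted choice is due to Lohrey for high-level message sequence charts [20], to Stutz and D'Osualdo for global types [23], and to Li and Stutz in the synchronous case [15]. Theorem 9.3 sharpens the asynchronous result to two channels and one exceptional choice. Its comparison gadget is the classical one for universality of rational relations [12].

Serving a word resembles the source-set condition of partial-order reduction [1]. Analysing violations that extend a legal execution by one event is familiar from work on synchronizability [6]. For synchronous systems, Castellani, Mukund and Thiagarajan [9] studied synthesis that preserves the branching structure of a specification. Recent type systems for asynchronous mixed choice [4, 5] establish guarantees for well-typed sessions under different semantics.

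## A Additional Material for §3

*Proof of Lemma 3.3.*

(1) Suppose that $a\sqsubseteq z$. For each role of $a$, the first exchange of $z$ involving that role is $a$. So only exchanges disjoint from $a$ precede its first occurrence, and we can move that occurrence to the front. Such swaps preserve all views. The general statement follows by cancelling $a$ and using induction on $|u|$.

(2) On each channel, a cut keeps an initial segment of the sends and an initial segment of the receives, and every kept receive follows its matching send. So a cut is compliant, and its views are prefixes of those of $z$.

Conversely, let $w\sqsubseteq z$ be compliant. For each role, keep as many initial events of $\mathsf{split}(z)$ as that role has in $w$. On each channel, at least as many sends as receives are kept, so this is a cut equivalent to $w$. If $w$ is balanced, the two numbers agree, and each exchange is either wholly kept or wholly omitted.

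(3) The set $\mathrm{Pre}(G)$ is prefix-closed and contains $\mathrm{Fin}(G)$. It therefore contains every finite prefix of a word in $\mathcal L(G)$.

Conversely, let $w$ be compliant with $w\sqsubseteq z\in\mathrm{Path}(G)$. Append to $w$ the events omitted by its cut, in their order in $\mathsf{split}(z)$. Every appended receive follows its matching send, so the result $w'$ is balanced and $w'\equiv z$. Extend the path labelled $z$ to a terminating or infinite path labelled $zz'$. Then $w'\,\mathsf{split}(z')$ belongs to $\mathcal L(G)$ and has $w$ as a prefix. ∎
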